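\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{dummy}{anything}[section]
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{corollary}[dummy]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[dummy]{Example}

\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hgt}[1]{\lVert #1\rVert}

\title{Non-loose torus knots in $S^1\times S^2$ up to isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the non-loose Legendrian and transverse torus knots in contact $S^1\times S^2$ up to Legendrian and transverse isotopy. Each coarse equivalence class splits into exactly $2d$ isotopy classes, where $d$ is a greatest common divisor read off from paths in the Farey graph. Every positive integer $d$ occurs.
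\end{abstract}

\maketitle

\section{Introduction}

A Legendrian or transverse knot in an overtwisted contact 3-manifold is {\it non-loose} when it meets every overtwisted disk. Such knots are usually classified up to {\it coarse equivalence}, that is, up to the action of the group $\Cont_0$ of contactomorphisms that are smoothly isotopic to the identity. Legendrian or transverse isotopy is a finer relation, because $\Cont_0$ need not be connected.

Coarse classifications are known for unknots in $S^3$ \cite{ef}, torus knots in $S^3$ \cite{go,ma,emm}, and rational unknots in lens spaces \cite{cemm}. Huang, Li and Xu \cite{hlx} gave one for torus knots in $S^1\times S^2$. Much less is known about isotopy. Etnyre \cite{et} showed that the two relations differ, and the only non-loose knots classified up to isotopy so far appear to be the unknots in $S^3$, by Vogel \cite{v}. For torus knots in $S^3$, the problem is raised in \cite{emm}. Legendrian torus knots in the tight $S^1\times S^2$ were classified up to isotopy by Chen, Ding and Li \cite{cdl}.

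In this paper, we refine the classification of \cite{hlx} to a classification up to isotopy, for all twisting numbers and all amounts of Giroux torsion. We also identify the contact structure in which each knot lies.

Write $M=S^1\times S^2=V_1\cup_{T_0}V_2$ for the standard Heegaard splitting. Let $m_0$ be the meridian of $T_0$, and $l_0$ the class of the $S^1$ factor. A primitive class $sm_0+rl_0$ has {\it slope} $r/s$ and {\it height} $\hgt{r/s}=|r|$. A $(p,q)$-torus knot is an oriented knot isotopic to a curve on $T_0$ in the class $pm_0+ql_0$. As in \cite{hlx}, we assume $-q>p>0$. For a Legendrian torus knot $L$, the number $\tw(L)$ is its contact framing relative to the Heegaard torus. The number $\tor(L)\in\frac12\Z$ is the convex Giroux torsion of its complement, where a $\pi$-twisting layer counts as $\frac12$. Contact structures are cooriented, and $e(\xi)$ is the Euler number of $\xi$ on $\{pt\}\times S^2$.

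Let $P_1$ and $P_2$ be the minimal Farey paths from $q/p$ anti-clockwise to $\infty$ and from $q/p$ clockwise to $-1$. Decorate their edges with signs, up to shuffling within continued fraction blocks. The pair $(P_1,P_2)$ describes a contact structure $\xi_{P_1,P_2}$ that is tight on $V_1$ and on $V_2$. A Legendrian divide on $T_0$ is denoted by $L_{P_1,P_2}$. Call a vertex of the concatenation $\overline{P_1}\cup P_2$ {\it mixed} if the sign changes there for some shuffle. Set
\begin{align*}
d(P_1,P_2)&=\gcd\{\hgt{u}-1 \mid u \text{ is mixed}\},\\
d'(P_1,P_2)&=\gcd\big(\{2\}\cup\{\hgt{u}-1\mid u\neq q/p \text{ is mixed}\}\big).
\end{align*}
By \cite{hlx}, every non-loose Legendrian $(p,q)$-torus knot $L$ comes from such pairs; see Theorem~\ref{thm:coarse}. We define a positive integer $d(L)$ as follows.
\begin{itemize}
\item If $\tor(L)=0$ and $\tw(L)\leq0$, then $d(L)$ is the greatest common divisor of the numbers $d(P_1,P_2)$, over all pairs such that $L$ is coarsely equivalent to $L_{P_1,P_2}$ or to an iterated stabilization of it. These pairs are described in \cite[Proposition 4.2]{hlx}.
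\item If $\tor(L)=0$ and $\tw(L)>0$, then $L$ stabilizes to one knot $L_{P_1,P_2}$, and $d(L)=d(P_1,P_2)$.
\item If $\tor(L)=t>0$, then $L$ comes from one knot $L_{P_1,P_2}$ by adding torsion. We put $d(L)=d(P_1,P_2)$ if $t\in\Z$, and $d(L)=d'(P_1,P_2)$ otherwise.
\end{itemize}

\begin{theorem}\label{thm:main}
Suppose $-q>p>0$, and let $L$ be a non-loose Legendrian $(p,q)$-torus knot in $(S^1\times S^2,\xi)$. The coarse equivalence class of $L$ consists of exactly $2d(L)$ Legendrian isotopy classes.

More precisely, the loop of plane fields traced out by a smooth isotopy from the identity to $\phi$ defines a surjective homomorphism
\[
\chi_L\colon \Cont_0(S^1\times S^2,\xi)\to \Z/d(L)\oplus\Z/2,
\]
and $\phi(L)$ is Legendrian isotopic to $L$ if and only if $\chi_L(\phi)=0$.
\end{theorem}

In particular, no non-loose torus knot is determined up to isotopy by its coarse equivalence class. The behavior under stabilization is as follows.

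\begin{corollary}\label{coro:stab}
If $S_\pm(L)$ is non-loose, then $d(S_\pm(L))$ divides $d(L)$, and $\chi_{S_\pm(L)}$ is the reduction of $\chi_L$. If $S_\pm(L)$ is loose, then all $2d(L)$ knots become Legendrian isotopic after this stabilization.
\end{corollary}

Let $\cT$ be a non-loose transverse $(p,q)$-torus knot with Legendrian approximation $L$. The sequence $d(S_-^n(L))$ is eventually constant, and we call its limit $d(\cT)$.

\begin{theorem}\label{thm:transverse}
The coarse equivalence class of $\cT$ consists of exactly $2d(\cT)$ transverse isotopy classes. They are permuted simply transitively by $\Z/d(\cT)\oplus\Z/2$.
\end{theorem}

The main ingredient is a result about arbitrary tight solid tori. Let $V$ be a tight solid torus with two dividing curves on its boundary. Let $d(V)$ be the greatest common divisor of the numbers $\hgt{u}-1$ over the mixed vertices of its decorated path, with $d(V)=0$ if there are none.

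\begin{theorem}\label{thm:solid}
The fundamental group of the space of plane fields on $V$, relative to $\partial V$, is $\Z\oplus\Z/2$. The classes represented by loops of contact structures form the subgroup $d(V)\Z\oplus0$.
\end{theorem}

For $e\ne0$ there are exactly $|e|$ overtwisted contact structures $\xi_{e,h}$ on $M$ with Euler number $e$, indexed by $h\in\Z/e$. The Euler numbers that occur are found in \cite{hlx}, and Proposition~\ref{prop:h} computes $h$ for every non-loose torus knot. We illustrate the results with the knots named in \cite[Examples 1.11 and 1.12]{hlx}.

\begin{example}\label{example}
Suppose $q<-1$. The non-loose Legendrian $(1,q)$-torus knots are as follows, where $i\in\Z$ and $t\geq 0$ is an integer.
\begin{enumerate}
\item For $1\leq k\leq -q-2$, the coarse class $L^i_{\pm,k}$ lies in $\xi_{\mp2k,\,k}$ and consists of $2$ isotopy classes.
\item The coarse class $L^{i,t}_{\pm,-q-1}$ lies in $\xi_{\pm2(q+1),\,-q-1}$ and consists of $-2q-2$ isotopy classes.
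\item The coarse class $L^{i,t+\frac12}_{\pm,-q-1}$ lies in $\xi_{\pm2,\,0}$ and consists of $4$ isotopy classes.
\end{enumerate}
The transverse classes $T_k$, $T^t_{-q-1}$ and $T^{t+\frac12}_{-q-1}$ consist of $2$, $-2q-2$ and $4$ isotopy classes, respectively.
\end{example}

We use the coarse classification of \cite{hlx} without reproving it. Studying contactomorphisms by isotopy discretization goes back to Giroux and Massot \cite{gm} and Min \cite{min}; Min treats the universally tight case of Theorem~\ref{thm:solid}. Following Heegaard tori through a non-loose knot is the method of \cite{emm}. The $\Z/2$ invariant generalizes an invariant of Dymara \cite{dy} for $S^3$.

\section{Background and preliminaries}

\subsection{Farey graph}
We identify a slope other than the meridian with the primitive vector whose $l_0$-coefficient is positive, so that heights add. We write $v\cdot u$ for the intersection number. Slopes in a solid torus are ordered from the core outwards.

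The minimal path $0,u_1,\dots,u_k$ from the meridian to the boundary slope satisfies $1=\hgt{u_1}<\dots<\hgt{u_k}$. Its first edge is unsigned. The {\it pivot} of a signed edge $[u_j,u_{j+1}]$ is $w=u_{j+1}-u_j$. It is joined by an edge to both $u_j$ and $u_{j+1}$, and $u_{j+1}\leq u_k<w$. A continued fraction block, or simply {\it block}, is a maximal run of signed edges with the same pivot.

\subsection{Tight contact structures on thickened tori and solid tori}
A convex torus is {\it simple} if it has two dividing curves. A {\it layer} is a thickened torus. Tori and layers in a solid torus are parallel to its boundary. A {\it convex isotopy} is an isotopy through convex surfaces. We use the following results of Giroux and Honda.

{\bf (T1)} \cite{gi1,h1} A tight solid torus, or a minimally twisting layer, with simple boundary is determined by its minimal decorated path up to shuffling. Exactly the intermediate slopes are realized by simple tori. Any other decorated path describing it shortens to the minimal one, and signed edges that merge have equal signs. Hence a sign change at a vertex of height greater than $1$ survives the shortening. Two simple tori that cut the manifold into pieces with the same decorated paths are related, up to convex isotopy, by a contactomorphism supported in the interior.

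{\bf (T2)} \cite{h1,h3} In a tight solid torus, disjoint simple tori of the same slope cobound an $I$-invariant layer. If a convex torus lies inside a piece with simple boundary, then that piece contains simple tori of the same slope on both of its sides. A bypass attachment to a simple torus either preserves the slope or yields a simple torus of an adjacent slope.

{\bf (T3)} \cite{gi2,h2} A tight contact structure on $\Sigma\times S^1$, with $\Sigma$ planar and with vertical dividing curves on the non-empty boundary, is isotopic to an $S^1$-invariant one. An invariant structure is determined up to equivariant isotopy by its {\it dividing set} in $\Sigma$, the set of Legendrian fibers. The torus over a curve transverse to this set is convex, with one dividing curve for each intersection point. The dividing set of an $I$-invariant layer with simple boundary consists of two arcs joining the boundary components. A layer whose dividing set contains an essential circle and a boundary-parallel arc contains convex tori of every slope.

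{\bf (T4)} \cite{h3} Let $W$ be a tight solid torus with arbitrary convex boundary. It contains a simple torus $T$ with the slope of $\partial W$, and the layer between $T$ and $\partial W$ is $S^1$-invariant. Cap the inner boundary of the base annulus with a disk containing one arc. The dividing set becomes a chord diagram, with the {\it hole} on one of the chords. Neither the chord diagram nor the contact solid torus bounded by $T$ depends on $T$, although the chord carrying the hole may. Moreover, $W$ embeds concentrically in a copy of that solid torus.

\subsection{Isotopies of convex surfaces}
We need two further facts.

{\bf (I1)} \cite{co,h4} Two convex surfaces that are smoothly isotopic relative to their Legendrian boundary are connected by a finite sequence of bypass attachments and convex isotopies. A trivial bypass attachment is a convex isotopy.

{\bf (I2)} \cite{gm,min} Let $\phi$ be a contactomorphism and $T$ a convex torus such that $\phi(T)$ is convex isotopic to $T$. Suppose that the resulting self-map of $T$ is trivial on homology and preserves each component of the complement of the dividing set. The second condition is automatic if $T$ is simple. Then $\phi$ is contact isotopic to a map that is the identity near $T$. Likewise, a contactomorphism preserving an oriented Legendrian knot is contact isotopic to one that is the identity on a standard neighborhood of the knot.

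\subsection{Models and the coarse classification}
A layer is {\it toric} if it has the contact form $\pm(\cos z\,dx-\sin z\,dy)$. A basic slice is a toric layer whose boundary tori have been made convex, each by a perturbation invariant under the circle parallel to its dividing curves. The sign of the slice is the sign of the form. The solid torus of an unsigned edge arises in the same way from a $T^2$-invariant solid torus of either sign, and we give it the sign of the adjacent edge.

So every decorated path, for a solid torus or for $M$, has a {\it model} that is invariant under the standard $T^2$-action, except in a thin layer $N_u$ around each vertex $u$ where the sign changes. The layer $N_u$ is toric near its boundary and invariant under the circle of slope $u$. Its dividing set is one contractible circle.

A pair $(P_1,P_2)$ is {\it totally $2$-inconsistent} if the two blocks that meet at $q/p$ have constant and opposite signs. Then $L_{P_1,P_2}$ is a fiber of $N_{q/p}$ over a point of the circle. Attach a layer of convex Giroux torsion $t$ to its complement, with the sign that creates no contractible dividing curve there, and fill the knot back in. This replaces the circle by $2t+1$ concentric circles. We denote the result by $\xi^t_{P_1,P_2}$, and a fiber over the innermost circle by $L^t_{P_1,P_2}$. For any pair we put $\xi^0_{P_1,P_2}=\xi_{P_1,P_2}$.

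The next statement collects Theorems 1.1, 1.3 and 1.7 and Lemmas 3.2, 3.3, 3.6, 3.9 and 3.10 of \cite{hlx}. The position of $L$ in (2) comes from the proof of Theorem 1.3 there.

\begin{theorem}[Huang--Li--Xu]\label{thm:coarse}
Let $L$ be a non-loose Legendrian $(p,q)$-torus knot in $(M,\xi)$. Then $e(\xi)\neq0$. After a diffeomorphism isotopic to the identity, one of the following holds.
\begin{enumerate}
\item $\tor(L)=0$, $\tw(L)\leq0$, and $L$ is some $L_{P_1,P_2}$ or an iterated stabilization of it.
\item $\tor(L)=0$, $\tw(L)>0$, and $L$ stabilizes to some $L_{P_1,P_2}$. For some shuffle the two basic slices meeting at $q/p$ have opposite signs, and $L$ lies in their union.
\item $\tor(L)=t>0$, and $\xi=\xi^t_{P_1,P_2}$ for a totally $2$-inconsistent pair. The knot $L$ is disjoint from the solid tori described by $P_1$ and $P_2$. It is obtained from $L^t_{P_1,P_2}$ by stabilizing or destabilizing with the sign of the torsion layer.
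\end{enumerate}
Conversely, $L^t_{P_1,P_2}$ is non-loose for every totally $2$-inconsistent pair and every $t$.
\end{theorem}

\section{Loops of plane fields and contact structures}

\subsection{Loops of plane fields}
Let $Y$ be a compact oriented Riemannian 3-manifold. We describe a cooriented plane field by its unit normal $n$. Let $\cD(Y)$ be the space of fields that equal a given one near $\partial Y$, and let $\cC(Y)$ be the subspace of contact structures.

We use the quaternionic description of these spaces; compare \cite{ak}. Let $\cG(Y)$ be the group of sections of the bundle of unit quaternions in $\R\oplus TY$ that equal $1$ near $\partial Y$. The map $g\mapsto gng^{-1}$ is a fibration from $\cG(Y)$ onto a union of components of $\cD(Y)$. Its fiber consists of the sections $\exp(\theta n)$, where $\theta\colon (Y,\partial Y)\to(S^1,0)$.

A generic loop in $\cG(Y)$ takes the value $-1$ along a closed 1-manifold $Z\subset(0,1)\times Y$, whose normal bundle is identified with $TY$. Thus $TZ\oplus TY\cong\R\oplus TY$, and $Z$ is stably framed. The Pontryagin--Thom construction gives an isomorphism
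\begin{equation}\label{eq:PT}
\pi_1\cG(Y)\cong\Omega_1^{\mathrm{fr}}(Y)=H_1(Y)\oplus\Z/2,
\end{equation}
which is natural under orientation-preserving embeddings of 3-manifolds. We write classes as $(x,\eta)$.

If $n$ and $n'$ agree near $\partial Y$, then $\tau\mapsto\exp(\tau n)\exp(-\tau n')$, for $\tau\in[0,\pi]$, is a loop $\delta(n,n')$ in $\cG(Y)$. For this loop $Z=\{\pi/2\}\times\{n=-n'\}$. So its class $x$ is the primary difference class of $n$ and $n'$, and $2x$ is dual to the difference of their relative Euler classes, up to a universal sign. Letting $\tau$ run over $[0,2\pi]$ traverses the same loop twice.

\begin{lemma}\label{lem:pi1}
The isomorphism \eqref{eq:PT} induces the following.
\begin{enumerate}
\item For a solid torus $V$, we have $\pi_1\cD(V)=\Z\oplus\Z/2$.
\item For a layer $N$, there is an exact sequence
$0\to H_1(N)\oplus\Z/2\to\pi_1\cD(N)\xrightarrow{\kappa}\Z$.
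\item We have $\pi_1\cD(S^3)=\Z/2$. At a field on $M$ with Euler number $e\neq0$, we have $\pi_1\cD(M)=\Z/e\oplus\Z/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fiber has $\pi_0=H^1(Y,\partial Y)$ and $\pi_1=H^0(Y,\partial Y)$, which gives (1) and (2). If $Y$ is closed, then $\pi_1$ of the fiber is generated by the loop $\exp(\tau n)$. Let $n_0$ be a vector of a framing of $Y$. The loop $\exp(\tau n_0)$ is null-homotopic, so $\exp(\tau n)$ represents $2\delta(n,n_0)=(\pm e,0)$. Finally, if $\theta\colon M\to S^1$ is the projection, then $\exp(\theta n)$ has degree $\pm e$. So $H^1(M)\to\pi_0\cG(M)=\Z$ is injective.
\end{proof}

Let $V$ be a solid torus with its $T^2$-action, and let $N=T^2\times I\subset V$ be a layer, with $z$ the coordinate on $I$. Suppose that $n|_N$ is invariant under the circle of slope $u$. Suppose also that near $\partial N$ the field $n$ is $T^2$-invariant and tangent to the tori. For $v\in H_1(T^2)$, translating $n|_N$ once around $v$ gives a loop $\gamma(N,v)$. Let $b$ and $b'$ be the Euler numbers of the plane field, relative to $\partial_z$, on meridian disks bounded by the inner and outer boundary of $N$.

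\begin{lemma}\label{lem:rotate}
We have $b'-b=2j\hgt{u}$ for an integer $j$, and $\kappa(\gamma(N,v))=\pm j(v\cdot u)$. With a suitable universal choice of sign in \eqref{eq:PT},
\[
\gamma(N,v)=\Big(j\,(v\cdot u)\,\frac{b+b'}2,\ 0\Big)\in\pi_1\cD(V).
\]
\end{lemma}

\begin{proof}
The loop is additive in $v$ and is constant for $v=u$. So we may assume $v\cdot u=1$. In the invariant frame, $n|_N$ is a map from the annulus $N/S^1$ to $S^2$ that is constant on each boundary circle. Relative to the boundary, such maps are classified by their degree. So we may assume that $n|_N$ is $T^2$-invariant and tangent to the tori except on a sublayer, where
\[
n=R_{j\sigma}\,n_0(z).
\]
Here $\sigma$ is the angle on the annulus, $n_0$ is a half great circle from a vector $a$ tangent to the tori to $-a$, and $R$ denotes rotation about $a$. Counting the fibers on which $n=\pm\partial_z$ gives $b'-b=2j\hgt u$, once the direction of $R$ is fixed suitably.

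On the sublayer, the loop rotates $n$ about $a$ through the angle $j\tau$, with $\tau\in[0,2\pi]$. Let $\nu$ equal $a$ on the sublayer, $n$ inside it, and $-n$ outside it. Then
\[
g_\tau=\exp(j\tau\nu/2)\exp(j\tau n/2)
\]
is a loop in $\cG(V)$ that lifts $\gamma(N,v)$. It equals $\exp(j\tau n)$ inside the sublayer, which gives the value of $\kappa$. It represents $j\,\delta(\nu,-n)$. The Euler numbers of $\nu$ and $-n$ at the outer boundary of the sublayer are $b$ and $-b'$. This gives the first component.

Changing $n$ inside the sublayer changes the class of $g_\tau$ by twice a class. So, to compute $\eta$, we may assume that $n$ is $T^2$-invariant off $N$. Embed $V$ equivariantly in $S^3\subset\mathbb{C}^2$, choosing the longitude so that the two coordinates of $u$ have odd sum. Extend $n$ invariantly. Our loop is now induced by a loop in $SO(4)$. But $\pi_1SO(4)$ is generated by the circle $u$, which preserves $n$. So the loop is trivial in $\pi_1\cD(S^3)$, and $\eta=0$.
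\end{proof}

\subsection{Loops in the models}
For a vertex $u$ of a decorated path, put
\[
c(u)=\sum\epsilon\,(\hgt{u''}-\hgt{u'}),
\]
where the sum is over the signed edges $[u',u'']$ before $u$, and $\epsilon$ is the sign of the edge. In $M$ we traverse $\overline{P_1}\cup P_2$ from $\infty$ to $-1$. By \cite{h1}, $c(u)$ is the relative Euler number of the solid torus bounded by the convex torus at $u$. In an adjacent toric layer of sign $\epsilon$, the Euler number relative to $\partial_z$ is $c(u)-\epsilon\hgt u$. So if the sign changes at $u$ from $\epsilon_u$ to $-\epsilon_u$, then $N_u$ has $j=\epsilon_u$ and $(b+b')/2=c(u)$.

For $N_{q/p}$ in $\xi^t_{P_1,P_2}$, the degree $j$ is $\epsilon_{q/p}$ times the Euler characteristic of the union of the regions whose sign is opposite to that of the outer region. Hence $j=\epsilon_{q/p}$ if $t\in\Z$, and $j=0$ otherwise. Put
\[
c^t(u)=\begin{cases}c(u)-2\epsilon_{q/p}|q|,&\text{if $t\notin\Z$ and $u$ comes after $q/p$},\\ c(u),&\text{otherwise}.\end{cases}
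\]
Then $e(\xi^t_{P_1,P_2})=c^t(-1)$. Call $u$ {\it active} if the sign changes at $u$, except that $q/p$ is not active when $t\notin\Z$. For active $u$, let $\gamma_u=\gamma(N_u,v)$ with $v\cdot u=1$. This is a loop of contact structures supported in $N_u$. Let $\rho_v$ be the loop obtained by translating the whole model around $v$. Lemma~\ref{lem:rotate} gives
\begin{equation}\label{eq:loops}
\gamma_u=(\epsilon_u c^t(u),0),\qquad
\rho_v=\Big(\sum_{u\text{ active}}\epsilon_u\,(v\cdot u)\,c^t(u),\ 0\Big).
\end{equation}
The same formulas, with $t=0$, hold in a solid torus.

\begin{lemma}\label{lem:gcd}
In the model of a solid torus, or of $\xi^t_{P_1,P_2}$ with $t\in\Z$, the numbers $c(u)$ and the numbers $\hgt u-1$, for active $u$, generate the same subgroup of $\Z$. In the second case this subgroup contains $e$. If $t\notin\Z$, then $e$ and the numbers $c^t(u)$ generate the same subgroup as $2$ and the numbers $\hgt u-1$, for active $u$.
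\end{lemma}

\begin{proof}
At the first sign change, $c(u)=\pm(\hgt u-1)$. Between consecutive sign changes, the increment of $c$ is plus or minus the increment of the height. At the last sign change in $M$, we have $c(u)-c(-1)=\pm(\hgt u-1)$. This proves the first two assertions.

Let $t\notin\Z$. Apply the same reasoning from each end of the path as far as $q/p$. The numbers $c^t(u)$ before $q/p$ and $c^t(u)-e$ after $q/p$ generate the same subgroup as the numbers $\hgt u-1$. Modulo this subgroup, $c(q/p)$ and $c(-1)-c(q/p)$ are both congruent to $\epsilon_{q/p}(|q|-1)$. Therefore $e\equiv-2\epsilon_{q/p}$.
\end{proof}

\subsection{Contactomorphisms of \texorpdfstring{$S^1\times S^2$}{S1 x S2}}
The next lemma is in the spirit of Fern\'andez's $h$-principle for strongly overtwisted structures \cite{fe}. We include a proof.

\begin{lemma}\label{lem:hprinciple}
If $e(\xi)\neq0$, then $\pi_1(\cC(M),\xi)\to\pi_1(\cD(M),\xi)$ is an isomorphism.
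\end{lemma}

\begin{proof}
By Eliashberg \cite{e1}, the inclusion of contact structures into plane fields is a weak homotopy equivalence when both are fixed near a closed set that has connected complement and contains an overtwisted disk. Any loop of plane fields can be made constant near such a disk, so the map is onto.

Let $\zeta_y$, $y\in D^2$, be plane fields that are contact for $y\in\partial D^2$. Let $U_0$ and $U_1$ be disjoint thin neighborhoods of two spheres $\{pt\}\times S^2$. The Euler class of a tight contact structure vanishes on embedded spheres \cite{e2}. So both $U_i$ are overtwisted for every $y\in\partial D^2$.

We may assume that the fields $\zeta_y$, $y\in D^2$, are contact on a continuous family of Darboux balls disjoint from $U_0\cup U_1$. Define $\zeta'_y$ by inserting in these balls a fixed overtwisted structure, homotopic to the standard one relative to the boundary. By Eliashberg's theorem, the boundary loop of $\zeta'$ is contractible in $\cC(M)$.

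The boundary loops of $\zeta$ and $\zeta'$ are homotopic through plane fields, relative to $U_0\cup U_1$. Divide $\partial D^2$ into an even number of arcs, so that over the $i$-th arc there is a continuous family of overtwisted disks in $U_{i\bmod2}$. Make the homotopy contact first over the endpoints of the arcs, keeping both disks fixed. Then do so over each arc, keeping its own disk fixed. Hence the boundary loop of $\zeta$ is also contractible in $\cC(M)$.
\end{proof}

For $\phi\in\Cont_0(M,\xi)$, choose a smooth isotopy $\phi_\tau$ from the identity to $\phi$, and let $\chi(\phi)$ be the class of the loop $(\phi_\tau)_*\xi$. By Hatcher \cite{ha1,ha2}, $\pi_1\Diff_0(M)$ is generated by the $T^2$-action. Gray's fibration $\Diff_0(M)\to\cC(M)$ and Lemmas~\ref{lem:pi1} and~\ref{lem:hprinciple} therefore give an isomorphism
\begin{equation}\label{eq:cmcg}
\chi\colon\pi_0\Cont_0(M,\xi)\xrightarrow{\ \cong\ }(\Z/e\oplus\Z/2)/\langle\rho_{l_0},\rho_{m_0}\rangle .
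\end{equation}
Let $L$ be a non-loose torus knot and $d=d(L)$. By \eqref{eq:loops} and Lemma~\ref{lem:gcd}, $d$ divides $e$, and every $\rho_v$ lies in $d\Z/e\oplus0$. So $\chi$ reduces to a surjection
\[
\chi_L\colon\Cont_0(M,\xi)\to\Z/d\oplus\Z/2 .
\]

\section{Contactomorphisms of tight solid tori}

Let $V$ be a tight solid torus with simple boundary and minimal path $0,u_1,\dots,u_k$. The group $\Diff(V,\partial V)$ is contractible \cite{ha2}, so $\pi_1\cC(V)\cong\pi_0\Cont(V,\partial V)$. As above, we obtain a homomorphism $\chi\colon\Cont(V,\partial V)\to\Z\oplus\Z/2$. By \eqref{eq:loops} and Lemma~\ref{lem:gcd}, applied to all shuffles, its image contains $d(V)\Z\oplus0$. Let
\[
K_V=\chi^{-1}(d(V)\Z\oplus0).
\]
To prove Theorem~\ref{thm:solid}, we must show that $K_V$ is the whole group. We begin with a case due to Min \cite{min}.

\begin{lemma}\label{lem:uniform}
If the signs of $V$ are constant, then $\Cont(V,\partial V)$ is connected.
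\end{lemma}

\begin{proof}
The relative Euler number is extremal. So all convex meridian disks with a given ruling curve as boundary have the same dividing set, in which every chord is boundary-parallel. By (I1), they are all convex isotopic. A contactomorphism is therefore contact isotopic to one supported in a tight ball, and hence to the identity \cite{e2}.
\end{proof}

\begin{lemma}\label{lem:layer}
Let $N\subset V$ be a layer with simple boundary. Suppose that either $N$ has constant signs, or $N$ consists of the last two basic slices of $V$, and these lie in one block and have opposite signs. Then every contactomorphism supported in $N$ lies in $K_V$.
\end{lemma}

\begin{proof}
The group $\pi_0\Diff(N,\partial N)\cong H_1(T^2)$ consists of Dehn twists. The twist in the direction $v$ is realized by a contactomorphism: cut off the contact vector field $v$ across a toric sublayer and take its time-one map. The corresponding loop translates the solid torus inside this sublayer around $v$. By \eqref{eq:loops}, Lemma~\ref{lem:gcd} and (T1), this twist lies in $K_V$. So it remains to show that every loop $\gamma\in\pi_1\cC(N)$ maps into $d(V)\Z\oplus0$.

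Suppose first that $N$ consists of two slices of opposite signs, with pivot $w$. The loop $\gamma_{u_{k-1}}$ has $\kappa=\pm1$ and maps into $d(V)\Z\oplus 0$. So we may assume $\kappa(\gamma)=0$, and then $\gamma=(x,\eta)\in H_1(N)\oplus\Z/2$. Fill the inner boundary of $N$ with a tight solid torus of meridian $w$. All three vertices become longitudes. The result is a standard neighborhood of a Legendrian knot, in which $N$ is the complement of a double stabilization. There $\gamma$ is trivial by Lemma~\ref{lem:uniform}, so $\eta=0$ and $x\in\Z w$. Each of $u_{k-2}$ and $u_{k-1}$ is mixed or has height $1$. Thus $d(V)$ divides $\hgt w$, as required.

Now suppose that $N$ has constant signs. Adding collars does not change $\pi_1\cD(N)$, so we may regard $N$ as toric. For every slope $m$ in a non-empty open interval, we can fill the inner boundary of $N$ with a $T^2$-invariant solid torus of meridian $m$, so that the union embeds concentrically in a tight solid torus $V_m$ with constant signs. By Lemma~\ref{lem:uniform}, $\gamma$ is trivial in $V_m$.

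Lift $\gamma$ to a path $g_\tau$ in $\cG(N)$, with $\tau\in[0,1]$. Then $g_1=\exp(2\pi\theta n)$, where $\theta\colon N\to\R$ equals $0$ on the outer boundary and $\kappa=\kappa(\gamma)$ on the inner boundary. Extend $\theta$ by these constants and $g_\tau$ by $1$. The loop $g_\tau\exp(-2\pi\tau\theta n)$ lifts $\gamma$ to $\cG(V_m)$.

The $H_1$-class of this loop can be computed by intersecting with any unit vector field in place of $-1$. Use a field that equals $\partial_z$ except near the core, where it is tilted towards the core. Since $n$ is tangent to the tori on the filling, the intersection consists of a cycle in $N$, whose class $x$ is independent of $m$, and $\pm\kappa$ times the core. Thus $|x\cdot m|=|\kappa|$ for all primitive $m$ in an open cone. This forces $x=0$ and $\kappa=0$. So $\gamma=(0,\eta)$, and $\eta=0$ because $\gamma$ is trivial in $V_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solid}]
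We argue by induction on $\hgt{u_k}$. By Lemma~\ref{lem:uniform}, we may assume that both signs occur. Then $k\geq3$.

If $\hgt{u_k}=3$, then $d(V)=1$, and $V$ is the exterior of the Legendrian unknot in the tight $S^3$ with $\mathrm{tb}=-3$ and $\mathrm{rot}=0$. So $V$ embeds in a Darboux ball, in which every contactomorphism is contact isotopic to the identity \cite{e2}. By naturality of \eqref{eq:PT}, we get $\eta=0$.

Assume $\hgt{u_k}\geq4$. Call a simple torus of slope $u_{k-1}$ an {\it inner torus}. Its sign is the sign of the basic slice between it and $\partial V$. Two inner tori are {\it equivalent} if they are related by an element of $K_V$ and a convex isotopy. By (I2), a contactomorphism that preserves an inner torus up to convex isotopy is, after a contact isotopy, a product of maps supported in the basic slice and in the smaller solid torus. It lies in $K_V$ by Lemma~\ref{lem:layer} and induction. So it suffices to show that, for each $\phi$, some inner torus $T$ is equivalent to $\phi(T)$.

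Fix a meridional ruling curve on $\partial V$, and let $D$ be a convex disk that it bounds. Each boundary-parallel chord $c$ of $D$ gives a bypass, and hence an inner torus $T(D,c)$. Connect $D$ to $\phi(D)$ by (I1). The attaching arc of a non-trivial bypass on a disk meets three consecutive parallel chords. If it met every boundary-parallel chord, there would be only three chords. But there are $\hgt{u_k}\geq4$ of them. So consecutive disks share a boundary-parallel chord, and they share the corresponding inner torus. Hence $T(D,c)$ is connected to its image under $\phi$ by steps of the form $T=T(D',c_1)$, $T'=T(D',c_2)$, where $c_1$ and $c_2$ are chords of one disk $D'$.

Consider such a step. Push the two bypasses apart and attach both to $\partial V$, obtaining a torus $T^*$. It is obtained from $T$ by one bypass attachment. If $T^*$ has slope $u_{k-1}$, then $T$ and $T'$ are convex isotopic by (T2). Otherwise $T^*$ is simple, and the layer $N$ between $T^*$ and $\partial V$ has a minimal path with two edges, meeting at $u_{k-1}$. This layer contains both $T$ and $T'$.

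Suppose that $T$ and $T'$ have the same sign. The layer $N$ is determined by the two attaching arcs. Consider the solid torus with the same boundary and meridian as $V$, all of whose slices have this sign. Its meridian disk has boundary-parallel chords in all positions of this sign, so it contains a copy of $N$. Since $\hgt{u_{k-1}}>1$, the layer $N$ has constant signs. By (T1) and Lemma~\ref{lem:layer}, $T$ and $T'$ are equivalent.

Suppose that $T$ and $T'$ have opposite signs. Then the outer slice of $N$ can have either sign. So $N$ lies in one block, its two slices have opposite signs, and $T^*$ has slope $u_{k-2}$. We claim that the equivalence class of $T'$ is determined by that of $T$. Take two such steps starting at $T$. The two tori $T^*$ cut off slices of the same sign from the solid torus bounded by $T$. By (T1) and induction, we may assume that they coincide. The two tori $T'$ then lie in the same layer $N$, and they are equivalent by (T1) and Lemma~\ref{lem:layer}.

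Thus the sequence of steps meets at most two equivalence classes, and if it meets two they have opposite signs. Since $T(D,c)$ and its image under $\phi$ have the same sign, they are equivalent.
\end{proof}

\section{Classification of non-loose Legendrian torus knots up to isotopy}

For a Legendrian knot $L$ in $(M,\xi)$, let $\Stab(L)$ be the group of all $\phi\in\Cont_0(M,\xi)$ such that $\phi(L)$ is Legendrian isotopic to $L$. The isotopy classes within the coarse class of $L$ are the cosets of $\Stab(L)$. Clearly $\Stab(L)\subset\Stab(S_\pm(L))$. In this section $L$ is a non-loose $(p,q)$-torus knot, $d=d(L)$ and $K=\ker\chi_L$. We prove that $\Stab(L)=K$.

\subsection{Constructing isotopies}

\begin{proposition}\label{prop:lower}
$K\subset\Stab(L)$.
\end{proposition}

\begin{proof}
Let $H\subset\Z/e\oplus\Z/2$ be the subgroup that corresponds to $\Stab(L)$ under \eqref{eq:cmcg}. It contains every $\rho_v$. By Gray's theorem, it also contains every loop of contact structures that is constant near $L$.

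In cases (1) and (3) of Theorem~\ref{thm:coarse}, take any pair that enters the definition of $d$, and any shuffle of it. The knot $L$ is disjoint from $N_u$ for every $u\neq q/p$, so $\gamma_u\in H$ for these $u$. By \eqref{eq:loops}, we also have $\gamma_{q/p}\in H$ if $q/p$ is active. Lemma~\ref{lem:gcd} now shows that $(d,0)\in H$.

In case (2), let $u'$ and $u''$ be the neighbors of $q/p$ in the path, so that $q/p=u'+u''$ as vectors. Consider the shuffles that do not move the two slices containing $L$. As before, $\gamma_u\in H$ for $u\notin\{u',q/p,u''\}$. So $H$ contains the part of the sum \eqref{eq:loops} for $\rho_v$ that comes from these three vertices.

If at most two of the three are active, they form part of a basis of $H_1(T^2)$, and we recover each $\gamma_u$ by choosing $v$. If all three are active, the signs $\epsilon_u$ alternate. Taking $v=u'$ and $v=u''$ then gives $(\hgt{u'},0)$ and $(\hgt{u''},0)$ up to sign, and these two heights are coprime. In either case, $(\hgt u-1,0)\in H$ whenever the sign changes at $u$ in one of our shuffles.

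Any other mixed vertex belongs to a block that ends at $q/p$ and contains both signs. One of our shuffles has sign changes at $q/p$ and at its neighbor in that block. The heights in a block form an arithmetic progression, so $(\hgt u-1,0)\in H$ for all vertices $u$ of the block. Hence $(d,0)\in H$.
\end{proof}

\subsection{Heegaard tori through the knot}
We regard a Heegaard torus as the image of $T_0$ under an ambient isotopy. The isotopy labels its two sides and identifies its homology with $H_1(T_0)$. Slopes are measured in this {\it marking}, and all isotopies of Heegaard tori respect markings.

\begin{lemma}\label{lem:smooth}
Let $F$ be a Heegaard torus containing $L$ as a $(p,q)$-curve, and let $\phi\in\Diff_0(M)$ be the identity near $L$. Then $\phi(F)$ is isotopic, relative to a neighborhood of $L$, to a torus obtained from $F$ by full twists about $L$ in a small tubular neighborhood.
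\end{lemma}

\begin{proof}
The exterior of $L$ is Seifert fibered over a disk with two singular fibers. It contains a unique essential annulus with vertical boundary, up to isotopy. So $\phi(F)$ can be moved to $F$ by an isotopy that rotates a neighborhood of $L$ through a multiple of $\pi$.

Suppose that the multiple is odd. Then $\phi$ is isotopic to a map that preserves $F$, exchanges its sides and fixes $pm_0+ql_0$. This map sends $m_0$ to $-m_0$ and $l_0$ to $l_0+km_0$, with $kq=2p$. So $q=-2$ and $k=-1$. Such a map is isotopic to the Gluck twist, which does not lie in $\Diff_0(M)$. Hence the multiple is even. The map then fixes $m_0$ and $pm_0+ql_0$, so the markings agree.
\end{proof}

\subsection{Knots without Giroux torsion}
Assume $\tor(L)=0$ and $\tw(L)\leq0$. A simple Heegaard torus $T$ {\it carries} $L$ if an $I$-invariant neighborhood of $T$ contains a parallel convex torus on which a knot Legendrian isotopic to $L$ lies as a $(p,q)$-curve. This knot can be pushed off either side of $T$, so both sides are tight.

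A {\it peak torus} is a simple torus of slope $q/p$ that carries $L$. Its {\it type} is the pair of paths describing its sides. Peak tori exist by Theorem~\ref{thm:coarse}, since a knot with $\tw\leq0$ on a torus allows the torus to be made convex relative to the knot. By Proposition~\ref{prop:lower}, $K$ permutes the peak tori. Call two of them {\it equivalent} if they are related by an element of $K$ and a convex isotopy.

\begin{lemma}\label{lem:peak}
Let $T$ carry $L$, and let $S$ be a parallel simple torus of slope $q/p$ disjoint from $T$. Then $L$ is isotopic to a Legendrian divide of $S$, or to an iterated stabilization of one. In particular, $S$ is a peak torus, and every mixed vertex of its type has height congruent to $1$ modulo $d$.
\end{lemma}

\begin{proof}
After a contact isotopy, $L$ lies on a convex torus between $T$ and $S$. Take a convex annulus from $L$ to a Legendrian divide of $S$. Its dividing set has no endpoint on the divide, so every dividing arc is boundary-parallel along $L$. Thus $L$ destabilizes to a knot $L'$ with $\tw(L')=0$, which lies on a convex torus of slope $q/p$ between $T$ and $S$.

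By (T2), $L'$ lies in an $I$-invariant layer with $S$ as one boundary component. Apply (T3) to the complement of a standard neighborhood of $L'$ in this layer. We find that the layer is $S^1$-invariant, with $L'$ as a fiber. Its dividing set consists of two arcs joining the boundary components. Sliding along one of them takes $L'$ to a Legendrian divide of $S$. The last assertion follows from the definition of $d$.
\end{proof}

Applying the lemma to a parallel copy of a peak torus and using Theorem~\ref{thm:solid}, we see that
\begin{equation}\label{eq:sides}
\text{contactomorphisms supported in a side of a peak torus lie in $K$.}
\end{equation}

Consider the Farey edges $[a,b]$ whose endpoints are vertices of $\overline{P_1}\cup P_2$ lying strictly on opposite sides of $q/p$. They are nested. For a peak torus $S$, let $J(S)$ be the largest of them such that, for some shuffle of the type of $S$, all signs between $a$ and $b$ agree. Put $J(S)=\emptyset$ if there is none. The passage from $S$ to $S'$ in part (3) below corresponds to the move between compatible pairs of paths in \cite{emm}.

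\begin{lemma}\label{lem:above}
Let $W$ be a side of a torus that carries $L$, and suppose that $q/p$ lies strictly between the meridian and the boundary slope of $W$. Let $S,S'\subset W$ be simple tori of slope $q/p$.
\begin{enumerate}
\item Every contactomorphism supported in $W$ lies in $K$.
\item If $J(S)=J(S')$, then $S$ and $S'$ are equivalent.
\item If $J(S)\subsetneq J(S')$, then the equivalence class of $S'$ is determined by that of $S$, independently of $W$. We then say that $S'$ {\it lies above} $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0,u_1,\dots,u_k$ be the minimal path of $W$. If $q/p$ lay in the unsigned edge, then $W$ would contain a peak torus whose type has constant signs. This would give $e=0$. So $u_j<q/p\leq u_{j+1}$ for some $j\geq1$.

Every shuffle of the path of $W$ gives a torus of slope $q/p$, by subdividing the edge $[u_j,u_{j+1}]$ if necessary. By (T1), every simple torus of this slope in $W$ arises in this way, up to a contactomorphism supported in $W$ and a convex isotopy. All these tori are peak tori by Lemma~\ref{lem:peak}, so both of their sides are tight. By (T1), a vertex at which the sign of the shuffle changes is a mixed vertex of the type of the corresponding torus. So $d$ divides $d(W)$, and Theorem~\ref{thm:solid} gives (1).

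Let $w=u_{j+1}-u_j$. The minimal path of the other side of $\partial W$ passes through $w$. Fix a factorization of that side, and let $\sigma$ be the sign of its slice adjacent to $\partial W$. For each of our peak tori, the side that does not contain the core of $W$ is tight, and its minimal path contains the edge $[u_{j+1},w]$. Hence, for every shuffle of $W$, all edges between $u_{j+1}$ and $w$ have sign $\sigma$.

Let $B$ be the block of $W$ containing $[u_j,u_{j+1}]$. If this edge is not the last one in $B$, then the next edge has sign $\sigma$ for every shuffle, so $B$ has constant signs. If $B$ has constant signs, or if $[u_j,u_{j+1}]$ is its last edge and $q/p=u_{j+1}$, then all our tori cut $W$ into the same pieces. They are then equivalent by (T1) and (1).

In the remaining case, $B$ contains both signs, $[u_j,u_{j+1}]$ is its last edge, and $q/p<u_{j+1}$. Up to equivalence there are then at most two tori $S_+$ and $S_-$, for which this edge has sign $\sigma$ and $-\sigma$, respectively. Clearly $J(S_+)\supset[u_j,w]$. We claim that
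\[
J(S_-)=[u_j,u_{j+1}].
\]
The signs are constant on this edge, and the next larger Farey edge is $[u_j,w]$. In the type of $S_-$, the block with pivot $w$ ends at $u_j$. So the part of the path between $u_j$ and $q/p$ is a union of blocks, all of sign $-\sigma$. The edge $[u_{j+1},w]$ has pivot $u_j$. Its block ends at $w$, because $\hgt{u_j}=\hgt{u_{j-1}}+\hgt w>\hgt w$. So the part between $q/p$ and $w$ is a union of blocks that contains the sign $\sigma$. No shuffle can therefore make the signs constant on $[u_j,w]$. This proves the claim, and with it (2).

For (3), we have $S=S_-$ and $S'=S_+$ up to equivalence. The type of $S$ determines $u_{j+1}$, as the endpoint of $J(S)$ of larger height. It also determines $\sigma$. Choose a solid torus $U\subset W$ containing $S$, with simple boundary of slope $u_{j+1}$, such that the layer between $S$ and $\partial U$ has sign $-\sigma$. Since $U$ contains the whole block $B$, it contains a torus equivalent to $S'$.

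Suppose that a second side $\widetilde W$ contains $S$ and gives $\widetilde S'$ and $\widetilde U$. The tori $\partial U$ and $\partial\widetilde U$ lie in the same side of $S$ and cut it into the same pieces. By (T1) and \eqref{eq:sides}, we may assume $U=\widetilde U$. A torus in $U$ for which the last edge has sign $\sigma$ is then equivalent to both $S'$ and $\widetilde S'$.
\end{proof}

\begin{proposition}\label{prop:notorsion}
If $\tor(L)=0$ and $\tw(L)\leq0$, then $\Stab(L)\subset K$.
\end{proposition}

\begin{proof}
Let $\phi\in\Stab(L)$. By (I2), we may assume that $\phi$ is the identity near $L$. Choose a peak torus $S$, and a convex torus $F\supset L$ in an $I$-invariant neighborhood of $S$. Apply Lemma~\ref{lem:smooth}, and then (I1) to the annuli obtained by cutting along $L$. We get convex tori $F_0,\dots,F_m=\phi(F)$ containing $L$. The torus $F_0$ lies in the invariant neighborhood of $S$, and each $F_{i+1}$ is obtained from $F_i$ by a bypass attachment or a convex isotopy.

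We claim that every $F_i$ lies in an $I$-invariant layer with simple boundary. Suppose that this holds for $F_i$. The boundary tori of the layer carry $L$, so each of them bounds a tight solid torus containing the layer. If $F_{i+1}$ is obtained by a bypass attachment, then it lies in one of these two solid tori, and (T2) provides the next layer inside that solid torus. If it is obtained by a convex isotopy, we carry the layer along.

The last torus $\phi(F)$ also lies in an invariant layer around $\phi(S)$. A boundary torus of this layer on one side of $\phi(F)$ is disjoint from the boundary torus of our last layer on the other side. So $S$ and $\phi(S)$ are connected by a sequence of simple tori carrying $L$, in which consecutive tori are convex isotopic or disjoint.

Two disjoint tori carrying $L$ cut $M$ into three tight pieces, which together realize every slope other than the meridian. So some simple torus of slope $q/p$ is disjoint from both, and it is a peak torus by Lemma~\ref{lem:peak}. Now consider two peak tori that are disjoint from the same torus $T$ carrying $L$. If $T$ has slope $q/p$, they are convex isotopic by (T2). Otherwise they lie in the same side of $T$, and Lemma~\ref{lem:above} applies.

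Form the graph whose vertices are the equivalence classes of peak tori, with an edge whenever one class lies above another. We have shown that $S$ and $\phi(S)$ lie in the same component. By Lemma~\ref{lem:above}, each vertex has at most one vertex above it, and $J$ strictly increases upwards. Since $J$ takes finitely many values, each component has exactly one vertex with nothing above it. The map $\phi$ acts on the graph and preserves the component of $S$, so it fixes this vertex.

Thus, for some $\psi\in K$, the map $\psi\phi$ preserves a peak torus up to convex isotopy. By (I2) and \eqref{eq:sides}, we have $\psi\phi\in K$.
\end{proof}

\subsection{Knots with Giroux torsion}
Let $L=L^t_{P_1,P_2}$ with $t>0$. Write $N_{q/p}=\Sigma\times S^1$, where $\Sigma$ is an annulus. Number the dividing circles $C_0,\dots,C_{2t}$ from the outermost inwards, and let $\ell\in C_{2t}$ be the image of $L$. Call a Heegaard torus {\it vertical} if it lies over a core curve of $\Sigma$ that passes through $\ell$ and is transverse to the circles.

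Let $W$ be a side of a vertical torus. It is tight, since its interior misses $L$. The circles cut out a chord diagram on the part of $\Sigma$ below $W$. One region $\Omega$ of this diagram contains a boundary component of $\Sigma$. For a chord $c$ adjacent to $\Omega$, push a finger from this boundary component across $c$. This gives a simple torus $T_c\subset W$ of slope $q/p$ whose hole, in the sense of (T4), lies on $c$. It bounds a solid torus described by $P_1$ or $P_2$. By (T4) and Theorem~\ref{thm:solid},
\begin{equation}\label{eq:vertical}
\text{contactomorphisms supported in a side of a vertical torus lie in $K$.}
\end{equation}

\begin{lemma}\label{lem:vertical}
Let $F'$ be obtained from a vertical torus $F$ by a bypass attachment away from $L$. Then some $\psi\in K$, equal to the identity near $L$, takes $F'$ to a vertical torus, up to a convex isotopy fixed near $L$.
\end{lemma}

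\begin{proof}
Let $W$ be the side of $F$ that contains $F'$. Since $\tw(L)=0$, the torus $F'$ has slope $q/p$. Choose a simple torus $T$ of this slope inside $F'$. Apply (T3) to the regions on the two sides of $F'$. We find that the layer between $T$ and $F$ is invariant under a second circle action, which agrees with the original one along $F$ and preserves $F'$. By (T4), its chord diagram is the one described above, with the hole on some chord $c$.

We claim that $c$ is adjacent to $\Omega$. Take $t'$ large, and embed the dual tree of the chord diagram, rooted at $\Omega$, radially in the base of $\xi^{t'}_{P_1,P_2}$. Thickening the tree gives a contact embedding of $W$ in the complement of $L^{t'}_{P_1,P_2}$. Under this embedding, a chord separated from $\Omega$ by exactly $i$ other chords lies in $C_i$.

Now use the second circle action on the part of $W$ outside $T$, and the original action outside $W$. If $c$ is not adjacent to $\Omega$, then the hole lies on some $C_i$ with $i\geq1$. In this description $C_0$ is an intact circle parallel to the other boundary component of $\Sigma$. Take a curve parallel to $C_0$, between $C_0$ and $C_1$, and push a finger across $C_1$. The torus over it bounds a solid torus in the complement of $L^{t'}_{P_1,P_2}$. By (T3), this solid torus contains convex tori of every slope, so it is overtwisted. This contradicts Theorem~\ref{thm:coarse} and proves the claim.

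The layers outside $T$ and outside $T_c$ now have the same dividing set. By (T3), there is an equivariant contactomorphism between them that is the identity along $F$. By (T4) and (T1), it extends to a contactomorphism $\psi$ of $W$. The torus $\psi(F')$ is vertical, and $\psi\in K$ by \eqref{eq:vertical}.
\end{proof}

\begin{proposition}\label{prop:torsion}
If $L=L^t_{P_1,P_2}$ with $t>0$, then $\Stab(L)\subset K$.
\end{proposition}

\begin{proof}
We may assume that $\phi\in\Stab(L)$ is the identity near $L$. Let $F$ be a vertical torus whose base curve meets each circle exactly twice. Full twists about $L$ can be performed in the base. So, by Lemma~\ref{lem:smooth} and (I1), $\phi(F)$ is connected to a vertical torus by bypass attachments and convex isotopies away from $L$. Applying Lemma~\ref{lem:vertical} repeatedly, we find $\psi\in K$, equal to the identity near $L$, such that $\psi\phi(F)$ is vertical.

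This torus has the same number of dividing curves as $F$, so its base curve also meets each circle exactly twice. Any two such core curves of $\Sigma$ are isotopic through curves transverse to the circles. Hence $\psi\phi(F)$ is convex isotopic to $F$. The two oriented base curves agree near $\ell$, so the isotopy matches their crossings with $C_{2t}$ at $\ell$. The resulting self-map of $F$ therefore preserves each component of the complement of the dividing set. By (I2) and \eqref{eq:vertical}, we have $\psi\phi\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:lower}, it remains to prove $\Stab(L)\subset K$. Propositions~\ref{prop:notorsion} and~\ref{prop:torsion} do so when $\tor(L)=0$ and $\tw(L)\leq0$, and when $\tor(L)>0$ and $\tw(L)=0$. If $\tw(L)>0$, then $L$ stabilizes to a non-loose knot with $\tw=0$ and the same value of $d$, and the inclusion follows.

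Finally, suppose $\tor(L)=t>0$ and $\tw(L)<0$. We may assume that $\phi\in\Stab(L)$ is the identity on a standard neighborhood of $L$. The complement of this neighborhood is obtained from that of $L^t_{P_1,P_2}$ by continuing the torsion layer. So a full Lutz twist inside the neighborhood produces $\xi^{t+1}_{P_1,P_2}$, with $L^{t+1}_{P_1,P_2}$ inside the neighborhood. The map $\phi$ preserves the new contact structure and the new knot. The two plane fields are homotopic by a homotopy supported where $\phi$ is the identity, so $\chi(\phi)$ is the same for both. The value of $d$ is also the same. Proposition~\ref{prop:torsion} gives $\phi\in K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:stab}]
The first assertion follows from $\Stab(L)\subset\Stab(S_\pm(L))$. Suppose that $S_\pm(L)$ is loose. The first homology of its complement maps onto $H_1(M)$. By \eqref{eq:PT}, every class in $\pi_1\cD(M)$ is therefore represented by a loop that is constant near the knot and near an overtwisted disk disjoint from it. By \cite{e1}, this loop can be chosen to consist of contact structures. Hence $\Stab(S_\pm(L))=\Cont_0(M,\xi)$ by \eqref{eq:cmcg}.
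\end{proof}

\section{Classification of non-loose transverse torus knots up to isotopy}

By \cite[Theorem 2.10]{eh}, two transverse knots are transversely isotopic if and only if their Legendrian approximations become Legendrian isotopic after negative stabilizations. Every Legendrian approximation of a non-loose transverse knot is non-loose \cite{et}.

\begin{proof}[Proof of Theorem~\ref{thm:transverse}]
Let $L$ be a Legendrian approximation of $\cT$. All the knots $S^n_-(L)$ are non-loose. By Corollary~\ref{coro:stab}, each term of the sequence $d(S_-^n(L))$ divides the previous one, so the sequence is eventually constant.

Let $\phi\in\Cont_0(M,\xi)$. Then $\phi(L)$ approximates $\phi(\cT)$ and has the same twisting number as $L$. So $\phi(\cT)$ is transversely isotopic to $\cT$ if and only if $\phi\in\Stab(S^n_-(L))$ for some $n$. By Theorem~\ref{thm:main}, this holds if and only if the reduction of $\chi(\phi)$ in $\Z/d(\cT)\oplus\Z/2$ vanishes.
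\end{proof}

\section{The contact structures supporting non-loose torus knots}

For a plane field on $M$ with Euler number $e\neq0$, define $h\in\Z/e$ to be the first component of the loop obtained by rotating the field once around the $S^1$ factor. We fix its sign so that formula \eqref{eq:h} below holds.

\begin{proposition}\label{prop:h}
For $e\neq0$, the invariant $h$ is a bijection from the isotopy classes of overtwisted contact structures on $M$ with Euler number $e$ to $\Z/e$. Choose any shuffle of $(P_1,P_2)$, and write each active vertex as $u=r_u/s_u$ with $s_u>0$. Then $\xi^t_{P_1,P_2}$ has
\begin{equation}\label{eq:h}
e=c^t(-1),\qquad h\equiv\sum_{u\text{ active}}\epsilon_u\,s_u\,c^t(u)\pmod e .
\end{equation}
\end{proposition}

\begin{proof}
By \cite{e1}, it suffices to consider homotopy classes of plane fields. Those with Euler number $e$ form one orbit of $\pi_0\cG(M)=\Z$. By the proof of Lemma~\ref{lem:pi1}, the stabilizer is $e\Z$. Let $g$ be a generator supported in a ball. Replacing $n$ by $gng^{-1}$ changes the rotation loop by the loop that carries $g$ once around the $S^1$ factor, and the first component of that loop is $\pm1$. So $h$ is a bijection. The formula for $h$ is \eqref{eq:loops} with $v=l_0$.
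\end{proof}

By Theorem~\ref{thm:coarse}, this determines the contact structure that contains any given non-loose Legendrian or transverse torus knot.

\section{Non-loose \texorpdfstring{$(1,q)$}{(1,q)}-torus knots}

We now verify Example~\ref{example}. For $p=1$, the path $\overline{P_1}\cup P_2$ is $\infty,q,q+1,\dots,-1$. The first edge is one block, and the other $|q|-1$ edges form a second block. Let $\epsilon$ be the sign of the first edge, and let $k\geq1$ be the number of edges of sign $-\epsilon$. Then $e=2k\epsilon$, so the Euler number determines the pair. Shuffle the edges of sign $-\epsilon$ to the start of the second block.

If $k\leq|q|-2$, the sign changes at $q$ and at $q+k$. There we have $c(q)=\epsilon(|q|-1)$ and $c(q+k)=\epsilon(|q|-1+k)$. So $h\equiv-k\equiv k\pmod{2k}$. Both $q$ and $q+1$ are mixed, so $d=\gcd(|q|-1,|q|-2)=1$. Each coarse class consists of $2$ isotopy classes.

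If $k=|q|-1$, the pair is totally $2$-inconsistent, and $q$ is the only mixed vertex. For integer torsion we get $h=d=|q|-1$, so each coarse class consists of $2|q|-2$ isotopy classes. For half-integer torsion no vertex is active. Then $e=-2\epsilon$, $h=0$ and $d=2$, so each coarse class consists of $4$ isotopy classes.

In each family $d$ does not depend on the twisting number. The transverse statements therefore follow from Theorem~\ref{thm:transverse}.

\begin{thebibliography}{99}

\bibitem{ak} D. Auckly and L. Kapitanski, {\it Analysis of $S^2$-valued maps and Faddeev's model}, Comm. Math. Phys. 256 (2005), 611--620.

\bibitem{cemm} R. Chatterjee, J. Etnyre, H. Min and A. Mukherjee, {\it Existence and construction of non-loose knots}, Int. Math. Res. Not. IMRN 2025, no. 14, rnaf210.

\bibitem{cdl} F. Chen, F. Ding and Y. Li, {\it Legendrian torus knots in $S^1\times S^2$}, J. Knot Theory Ramifications 24 (2015), 1550064.

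\bibitem{co} V. Colin, {\it Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de contact tendues}, C. R. Acad. Sci. Paris S\'er. I Math. 324 (1997), 659--663.

\bibitem{dy} K. Dymara, {\it Legendrian knots in overtwisted contact structures on $S^3$}, Ann. Global Anal. Geom. 19 (2001), 293--305.

\bibitem{e1} Y. Eliashberg, {\it Classification of overtwisted contact structures on 3-manifolds}, Invent. Math. 98 (1989), 623--637.

\bibitem{e2} Y. Eliashberg, {\it Contact 3-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier 42 (1992), 165--192.

\bibitem{ef} Y. Eliashberg and M. Fraser, {\it Topologically trivial Legendrian knots}, J. Symplectic Geom. 7 (2009), 77--127.

\bibitem{et} J. Etnyre, {\it On knots in overtwisted contact structures}, Quantum Topol. 4 (2013), 229--264.

\bibitem{eh} J. Etnyre and K. Honda, {\it Knots and contact geometry I: Torus knots and the figure eight knot}, J. Symplectic Geom. 1 (2001), 63--120.

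\bibitem{emm} J. Etnyre, H. Min and A. Mukherjee, {\it Non-loose torus knots}, arXiv:2206.14848.

\bibitem{fe} E. Fern\'andez, {\it Strongly overtwisted contact 3-manifolds}, arXiv:2402.08204.

\bibitem{go} H. Geiges and S. Onaran, {\it Exceptional Legendrian torus knots}, Int. Math. Res. Not. IMRN 2020, no. 22, 8786--8817.

\bibitem{gi1} E. Giroux, {\it Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. 141 (2000), 615--689.

\bibitem{gi2} E. Giroux, {\it Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. 76 (2001), 218--262.

\bibitem{gm} E. Giroux and P. Massot, {\it On the contact mapping class group of Legendrian circle bundles}, Compos. Math. 153 (2017), 294--312.

\bibitem{ha1} A. Hatcher, {\it On the diffeomorphism group of $S^1\times S^2$}, Proc. Amer. Math. Soc. 83 (1981), 427--430.

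\bibitem{ha2} A. Hatcher, {\it A proof of the Smale conjecture, $\mathrm{Diff}(S^3)\simeq O(4)$}, Ann. of Math. 117 (1983), 553--607.

\bibitem{h1} K. Honda, {\it On the classification of tight contact structures I}, Geom. Topol. 4 (2000), 309--368.

\bibitem{h2} K. Honda, {\it On the classification of tight contact structures II}, J. Differential Geom. 55 (2000), 83--143.

\bibitem{h3} K. Honda, {\it Factoring nonrotative $T^2\times I$ layers}, Geom. Topol. 5 (2001), 925--938.

\bibitem{h4} K. Honda, {\it Gluing tight contact structures}, Duke Math. J. 115 (2002), 435--478.

\bibitem{hlx} J. Huang, Y. Li and Z. Xu, {\it Non-loose torus knots in $S^1\times S^2$}, arXiv:2512.21458.

\bibitem{ma} I. Matkovi\v{c}, {\it Non-loose negative torus knots}, Quantum Topol. 13 (2022), 669--689.

\bibitem{min} H. Min, {\it The contact mapping class group and rational unknots in lens spaces}, Int. Math. Res. Not. IMRN 2024, no. 15, 11315--11342.

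\bibitem{v} T. Vogel, {\it Non-loose unknots, overtwisted discs, and the contact mapping class group of $S^3$}, Geom. Funct. Anal. 28 (2018), 228--288.

\end{thebibliography}
\end{document}
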